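\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\BMO}{{\rm BMO}(\mathbb R)}
\newcommand{\BMOR}{{\rm BMO}_{\mathbb R}(\mathbb R)}
\newcommand{\CA}{{\rm CA}}
\newcommand{\ICA}{{\rm ICA}}
\newcommand{\RMo}{{\rm RM}^\circ}
\newcommand{\SQS}{{\rm SQS}}
\newcommand{\id}{{\rm id}}
\newcommand{\A}{\mathcal A}
\newcommand{\V}{\mathcal V}
\newcommand{\hPhi}{\widehat\Phi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}

\title[Points of continuity of the Riemann mapping parametrization]
{The points of continuity of the Riemann mapping parametrization of chord-arc curves}
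\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wei and Matsuzaki proved that the Riemann mapping and the conformal welding of a chord-arc curve do not depend continuously on its arc-length parametrization $\gamma$ in the BMO topology. We find all points of continuity and the size of every discontinuity. Up to factors depending only on the chord-arc constant, the oscillation at $\gamma$ is the distance from $\log\gamma'$ to an explicit closed subspace of BMO, defined by the hyperbolic metric of the thrice-punctured sphere. Thus the discontinuities form an open dense set. We also show that the dependence is not Borel measurable on any non-empty open set. The same subspace describes the characteristic topological subgroup of the normalized BMO Teichm\"uller space, which turns out to be larger than the VMO Teichm\"uller space.
\end{abstract}

\maketitle

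\section{Introduction}

A chord-arc curve $\Gamma$ through $\infty$ can be parametrized with constant speed, or by the boundary values of a conformal map from the upper half-plane $\mathbb U$ onto the domain on its left. We call these parametrizations $\gamma$ and $h$, and normalize both to fix $0$, $1$ and $\infty$. Following Wei and Matsuzaki \cite{WM}, we write $\ICA$ for the set of all such $\gamma$, $\RMo$ for the set of all such $h$, and $h=\Phi(\gamma)$. Both sets are embedded in $\BMO$ by $L(\gamma)=\log\gamma'$, and $\Omega=L(\ICA)$ is open in the space of purely imaginary BMO functions.

The change of parameter $f=h^{-1}\circ\gamma$ lies in the group $\SQS$ of normalized strongly quasisymmetric homeomorphisms, which is a model of the BMO Teichm\"uller space $T_b$. So does the conformal welding $k$ of $\Gamma$. We thus have three maps on $\Omega$:
$$
\lambda:\log\gamma'\mapsto\log f',\qquad
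\hPhi:\log\gamma'\mapsto\log h',\qquad
\rho:\log\gamma'\mapsto\log k'.
$$
Coifman and Meyer \cite{CM} proved that $\lambda$ is real-analytic. Katznelson, Nag and Sullivan \cite[p.303]{KNS} raised the question whether $\rho$ is continuous. For Weil--Petersson curves, with their own topology, Shen and Wu \cite{SW} gave a positive answer. For chord-arc curves the answer is negative: the main theorem of \cite{WM} (Theorem 1.4 there) says that neither $\hPhi$ nor $\rho$ is continuous. See also the later account by Matsuzaki \cite{Ma}.

The proof in \cite{WM} produces particular points of discontinuity near the origin from piecewise linear homeomorphisms. It does not tell whether a given curve is such a point, how many such points there are, or how large the discontinuity is. We answer these questions by means of the following space. Let $T$ be the Hilbert transformation.

\begin{definition}
Let $\A$ be the space of bounded functions on $\R\setminus\{0,1\}$ whose restriction to each of $(-\infty,0)$, $(0,1)$, $(1,\infty)$ is uniformly continuous for the hyperbolic distance of $\mathbb C\setminus\{0,1\}$. We set
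$$
\V=\{\phi+T\psi\mid\phi,\psi\in\A\}\subset\BMO,\qquad
\delta(u)=\inf_{v\in\V}\Vert u-v\Vert_*.
$$
\end{definition}

We will see that $\V$ is a proper closed subspace. For a map $F$ into $\BMO$, let
$$
\osc(F,w)=\limsup_{w_1\to w}\Vert F(w_1)-F(w)\Vert_*.
$$
Our main result is the following (see Theorem \ref{main} and Corollary \ref{points}).

\begin{theorem}\label{intro1}
Let $w\in\Omega$ correspond to a curve with chord-arc constant $K$. Then each of
$$
\osc(\hPhi,w),\qquad\osc(\rho,w),\qquad\osc(\hPhi^{-1},\hPhi(w))
$$
lies between $C^{-1}\delta(w)$ and $C\delta(w)$, where $C$ depends only on $K$. In particular, the set of points of continuity of $\hPhi$, and that of $\rho$, is exactly $\Omega\cap\V$. This set is closed and nowhere dense in $\Omega$.
\end{theorem}

No smallness is assumed, and the criterion involves only the tangent angle of the curve. For instance, a polygonal line is a point of continuity precisely when it has no finite vertex other than $0$ and $1$. Every double logarithmic spiral centered at $0$ is a point of continuity, while the sine curve is not.

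The next theorem shows that much more than continuity fails outside $\V$, and that continuity cannot be improved to locally uniform continuity inside $\V$ (see Theorems \ref{Borel} and \ref{nonuniform}).

\begin{theorem}\label{intro2}
Let $F$ be $\hPhi$ or $\rho$. Through every point of $\Omega\setminus\V$ there passes a real-analytic arc on no subarc of which $F$ is Borel measurable. Hence $F$ is not Borel measurable on any non-empty open subset of $\Omega$. The restriction of $F$ to $\Omega\cap\V$ is not uniformly continuous on any non-empty relatively open subset.
\end{theorem}

As was discovered in \cite{WM}, the source of the discontinuity is that $\SQS$ is not a topological group. Following Gardiner and Sullivan \cite{GS}, that paper considers the characteristic topological subgroup
$$
{\rm char}(T_b)=\{f\in\SQS\mid f\circ g\circ f^{-1}\to\id\ \text{ as } g\to\id\text{ in }\SQS\}.
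$$
It contains the VMO Teichm\"uller space $T_v$, and equality is expected in \cite[Section 8]{WM}. We determine this subgroup (see Theorem \ref{char}).

\begin{theorem}\label{intro3}
${\rm char}(T_b)=\{f\in\SQS\mid\log f'\in\V\}$. This is strictly larger than $T_v$.
\end{theorem}

The normalization matters here. For the unnormalized group on the circle, which contains the rotations, the characteristic subgroup consists of the strongly symmetric homeomorphisms (see \cite{Wei} and \cite[Section 5]{MT}). In $\SQS$ three points cannot move, and $\V$ records exactly which singularities are then allowed at these points.

The definition of $\V$ and the averaging argument in Section 4 are modeled on Sarason's theorem \cite{Sa}. That theorem identifies the BMO functions on which translations act continuously with the sums $\phi+T\psi$, where $\phi$ and $\psi$ are bounded and uniformly continuous. The use of $\lambda$ to transfer discontinuity from $\SQS$ to $\ICA$ comes from \cite{WM}. We also rely on the holomorphic dependence of the Cauchy projections, which goes back to Coifman and Meyer, in the form given in \cite{Ma}.

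\medskip
The paper is arranged as follows. Section 2 recalls known results and makes their constants uniform. Section 3 gives a bi-Lipschitz estimate for the Bers coordinates. In Section 4, we show that $\V$ is the subspace on which changes of parameter act continuously. Theorem \ref{intro3} is proved in Section 5, Theorem \ref{intro1} in Section 6, and Theorem \ref{intro2} in Section 7.

\section{Preliminaries}

\subsection{BMO functions and chord-arc embeddings}
The space $\BMO$ is taken modulo complex constants, with norm
$$
\Vert u\Vert_*=\sup_I\frac1{|I|}\int_I|u-u_I|,
$$
where $u_I$ is the mean of $u$ over a bounded interval $I$. The real-valued functions form the subspace $\BMOR$. The operator $T$ is bounded on $\BMO$, preserves $\BMOR$, and satisfies $T^2u=-u$. The closed subspaces $B^\pm=\{u\pm iTu\mid u\in\BMOR\}$ consist of the boundary values of BMOA functions on the upper and the lower half-plane. By the Fefferman--Stein theorem, every $u\in\BMO$ can be written as
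\begin{equation}\label{FS}
u=\phi+T\psi,\qquad\Vert\phi\Vert_\infty+\Vert\psi\Vert_\infty\le C_1\Vert u\Vert_*,
\end{equation}
with an absolute constant $C_1$. See \cite[Chapter VI]{Ga} for these facts.

For $K\ge1$, let $\CA(K)$ be the set of locally absolutely continuous embeddings $\gamma:\R\to\mathbb C$ fixing $0$, $1$, $\infty$ such that
$$
\int_I|\gamma'|\le K|\gamma(b)-\gamma(a)|,\qquad
\frac1{|I|}\int_I|\gamma'|\le K\exp\Big(\frac1{|I|}\int_I\log|\gamma'|\Big)
$$
for all $I=[a,b]$. That is, the image is a chord-arc curve and $|\gamma'|$ is an $A_\infty$-weight, both with constant $K$. The union $\CA$ of these sets is the space of the same name in \cite{WM}, by Theorems 3.6 and 3.8 there. The subset $\ICA$ consists of the elements with $|\gamma'|$ constant, and $\SQS$ of those with image $\R$. We put $\SQS(K)=\SQS\cap\CA(K)$. For $\gamma\in\CA$, let $\sigma_\gamma\in\SQS$ have derivative proportional to $|\gamma'|$, so that $\gamma\circ\sigma_\gamma^{-1}\in\ICA$.

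The branch of $L(\gamma)=\log\gamma'$ is the limit, as $y\to x$, of a continuous logarithm of $(\gamma(y)-\gamma(x))/(y-x)$ on $\{x<y\}$. For $f\in\SQS$, let $P_fu=u\circ f$. Then $P_{f\circ g}=P_gP_f$ and
\begin{equation}\label{chain}
L(\gamma\circ f)=P_fL(\gamma)+L(f),\qquad L(f^{-1})=-P_f^{-1}L(f).
\end{equation}

Let $h_+$ and $h_-$ be the boundary values of the normalized conformal maps from the upper and the lower half-plane onto the left and the right domain of $\gamma\in\CA$. Then $h_\pm\in\CA$, $L(h_\pm)\in B^\pm$, and
\begin{equation}\label{factor}
\gamma=h_+\circ f_+=h_-\circ f_-,\qquad f_\pm\in\SQS.
\end{equation}
The pair $(f_+,f_-)$ gives the \emph{Bers coordinates} of $\gamma$. We write $\Phi(\gamma)=h_+$, $\Pi(\gamma)=f_+$, $\Pi^*(\gamma)=f_-$ and $\RMo=\Phi(\CA)$. The maps in the introduction are the restrictions to $\Omega$ of
$$
\lambda=L\circ\Pi\circ L^{-1},\quad
\hPhi=L\circ\Phi\circ L^{-1},\quad
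\rho=L\circ\Pi^*\circ\Phi\circ L^{-1},
$$
and $\hPhi:\Omega\to L(\RMo)$ is a bijection. We use the following known results.

\begin{theorem}\label{known}
$(1)$ The map $L$ is injective on $\CA$, the set $L(\CA)$ is open in $\BMO$, and $L(\RMo)$ is open in $B^+$.
$(2)$ The map $\lambda$ is a real-analytic homeomorphism of $\Omega$ onto an open subset of $\BMOR$, and its inverse is real-analytic.
\end{theorem}

For (1), see \cite[Theorem 6.1 and Section 7]{WM}. For (2), see \cite{CM}, \cite[Theorem 5]{Se} and \cite[Theorems 7.2 and 7.3]{WM}. We give $\CA$ the topology induced by $L$. By \cite[Theorem 6.1]{WM}, it agrees with the topology of $T_b\times T_b$ in the Bers coordinates.

\subsection{Uniformity of constants}
From now on, $K'$ denotes a constant depending only on $K$, which may change at each occurrence. The constants in $\lesssim$ and $\asymp$ also depend only on $K$.

\begin{proposition}\label{standard}
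Let $\gamma\in\CA(K)$ and $f\in\SQS(K)$. Then $f^{-1}$, $\gamma\circ f$ and the maps $h_\pm$, $f_\pm$ in \eqref{factor} belong to $\CA(K')$. Moreover, $\Vert P_f\Vert\lesssim1$ and $\Vert L(\gamma)\Vert_*\lesssim1$.
\end{proposition}

\begin{proof}
The claims on $f^{-1}$ and $\gamma\circ f$, and the bound for $\Vert\log|\gamma'|\Vert_*$, are standard quantitative properties of $A_\infty$-weights (\cite{CF}, \cite[Section 7.3]{Gr}). The bound for $P_f$ is Jones's theorem \cite{Jo}; see \cite[Example 2.3]{Go} for the constant. Lavrentiev's theorem (see \cite{JK}) bounds the $A_\infty$-constants of $|h_\pm'|$ in terms of the chord-arc constant. Hence $h_\pm\in\CA(K')$ and $f_\pm=\sigma_{h_\pm}^{-1}\circ\sigma_\gamma\in\SQS(K')$. Finally, $L(h_+)=\log|h_+'|+iT\log|h_+'|$, and \eqref{chain} gives the bound for $L(\gamma)$.
\end{proof}

\begin{lemma}\label{ball}
There is $r=r(K)>0$ such that $L(\gamma)+u\in L(\CA(K'))$ whenever $\gamma\in\CA(K)$ and $\Vert u\Vert_*<r$.
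\end{lemma}

\begin{proof}
By \eqref{chain} and Proposition \ref{standard}, we may compose with $\sigma_\gamma^{-1}$ and assume that $|\gamma'|$ is a constant $c$. By the John--Nirenberg inequality, we can choose $r$ so that
$$
\frac1{|I|}\int_I|e^{t(u-u_I)}-1|\le\frac1{2K}\qquad(0\le t\le1)
$$
for all $I=[a,b]$. Then
$$
\Big|\int_I\gamma'e^{tu}\Big|\ge\frac{c|I|}{2K}|e^{tu_I}|,\qquad
\int_I|\gamma'e^{tu}|\le2c|I||e^{tu_I}|.
$$
Hence the normalized primitive $\gamma_t$ of $\gamma'e^{tu}$ belongs to $\CA(4K)$.

It remains to check the branch of the logarithm. For $s$ near $t$, the function $L(\gamma_t)+(s-t)u$ lies in the open set $L(\CA)$. The corresponding embedding has derivative proportional to $\gamma_s'$, so it is $\gamma_s$. Thus $L(\gamma_t)-tu$ is locally constant in $t$, and $L(\gamma_1)=L(\gamma)+u$.
\end{proof}

In particular, there is an absolute constant $C_0\ge1$ with
\begin{equation}\label{C0}
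\Vert P_g\Vert\le C_0,\qquad\Vert P_g^{-1}\Vert\le C_0
\end{equation}
for all $g\in\SQS$ near $\id$. By \eqref{chain}, $g\to\id$ if and only if $g^{-1}\to\id$, and $g_1\circ g_2\to\id$ as $g_1,g_2\to\id$.

\subsection{The Cauchy projections}
For $\gamma\in\CA$ with Bers coordinates $(f_+,f_-)$, we set $E_\gamma^\pm=P_{f_\pm}B^\pm$. By \eqref{chain} and \eqref{factor},
\begin{equation}\label{inE}
L(\gamma)-L(f_\pm)\in E^\pm_\gamma.
\end{equation}
The Cauchy transform on $\gamma(\R)$, pulled back to $\R$, is
$$
T_\gamma u(x)=\frac1\pi\,{\rm p.v.}\!\int_\R\Big(\frac1{\gamma(x)-\gamma(t)}-\frac1{\zeta_0-\gamma(t)}\Big)u(t)\gamma'(t)\,dt.
$$
Here $\zeta_0\notin\gamma(\R)$, and the principal value is taken on the curve. This operator sends constants to constants and satisfies $T_{\gamma\circ f}=P_fT_\gamma P_f^{-1}$. In particular, $T_f=P_fTP_f^{-1}$ for $f\in\SQS$.

\begin{theorem}[{\cite[Theorem 1.2]{Ma}; see also \cite{LS}}]\label{Cauchy}
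For every $\gamma\in\CA$, we have $\BMO=E_\gamma^+\oplus E_\gamma^-$, and the projections onto the summands are $S_\gamma^\pm=\frac12({\rm Id}\pm iT_\gamma)$. As bounded operators on $\BMO$, they depend holomorphically on $L(\gamma)$.
\end{theorem}

\begin{lemma}\label{Lip}
For $\gamma,\gamma_1\in\CA(K)$, we have $\Vert T_\gamma\Vert\lesssim1$ and
$$
\Vert T_{\gamma_1}-T_\gamma\Vert\lesssim\Vert L(\gamma_1)-L(\gamma)\Vert_*.
$$
\end{lemma}

\begin{proof}
For the first bound we may assume $\gamma\in\ICA$, after conjugating by $P_{\sigma_\gamma}$. The argument is the usual one. Given an interval $I$ with center $x_0$, split $u-u_{2I}$ into its parts $u_1$ on $2I$ and $u_2$ off $2I$. By David's theorem \cite{Da}, the $L^2$-norm of the Cauchy singular integral is bounded in terms of $K$. So the mean oscillation of $T_\gamma u_1$ on $I$ is $\lesssim|I|^{-1/2}\Vert u_1\Vert_2\lesssim\Vert u\Vert_*$. For $x\in I$,
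$$
|T_\gamma u_2(x)-T_\gamma u_2(x_0)|\le\frac{K^2}\pi\int_{\R\setminus2I}\frac{|x-x_0|\,|u_2(t)|}{|x-t||x_0-t|}\,dt\lesssim\Vert u\Vert_*.
$$
This proves the first bound.

By Lemma \ref{ball} and Theorem \ref{Cauchy}, the Cauchy transform is now a holomorphic function of norm $\lesssim1$ on the ball of radius $r(K)$ about $L(\gamma)$. The Schwarz lemma gives the second bound when $L(\gamma_1)$ lies in this ball. Otherwise it follows from the first.
\end{proof}

\section{A bi-Lipschitz estimate for the Bers coordinates}

By \cite[Theorem 6.1]{WM}, the correspondence between $L(\gamma)$ and the Bers coordinates is biholomorphic. We need a metric version whose constants depend only on $K$.

\begin{theorem}\label{biLip}
For all $\gamma,\gamma_1\in\CA(K)$,
$$
\Vert L(\gamma_1)-L(\gamma)\Vert_*\asymp
\Vert L(\Pi(\gamma_1))-L(\Pi(\gamma))\Vert_*+\Vert L(\Pi^*(\gamma_1))-L(\Pi^*(\gamma))\Vert_*.
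$$
\end{theorem}

\begin{proof}
Let $(f_+,f_-)$ and $(g_+,g_-)$ be the Bers coordinates of $\gamma$ and $\gamma_1$. Put
$$
v=L(\gamma_1)-L(\gamma),\quad a_\pm=L(g_\pm)-L(f_\pm),\quad y_\pm=L(\gamma_1)-L(g_\pm).
$$
Then $\Vert y_\pm\Vert_*\lesssim1$. By \eqref{inE}, $y_\pm\in E^\pm_{\gamma_1}$ and
\begin{equation}\label{congruence}
v-a_\pm-y_\pm\in E_\gamma^\pm.
\end{equation}
Both $S_\gamma^\pm$ and $S^\pm_{f_\pm}$ are projections onto $E_\gamma^\pm$, while both $S^\pm_{\gamma_1}$ and $S^\pm_{g_\pm}$ fix $y_\pm$. Lemma \ref{Lip}, applied to $(\gamma,\gamma_1)$ and to $(f_\pm,g_\pm)$, therefore gives
\begin{equation}\label{twice}
\dist(y_\pm,E_\gamma^\pm)\lesssim\min\{\Vert v\Vert_*,\Vert a_\pm\Vert_*\}.
\end{equation}

Since $a_\pm$ is real, $a_\pm=2\,{\rm Re}\,S^\mp_{f_\pm}a_\pm$. As $S^\mp_{f_\pm}$ vanishes on $E^\pm_\gamma$, we obtain from \eqref{congruence} and \eqref{twice} that
$$
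\Vert a_\pm\Vert_*\lesssim\dist(a_\pm,E_\gamma^\pm)\le\Vert v\Vert_*+\dist(y_\pm,E_\gamma^\pm)\lesssim\Vert v\Vert_*.
$$
In the other direction, $v=S^-_\gamma v+S^+_\gamma v$, and $S^\mp_\gamma$ vanishes on $E^\pm_\gamma$. The same two formulas give
$$
\Vert v\Vert_*\lesssim\dist(v,E_\gamma^+)+\dist(v,E_\gamma^-)\lesssim\Vert a_+\Vert_*+\Vert a_-\Vert_*,
$$
which completes the proof.
\end{proof}

\section{BMO functions continuous under change of parameter}

For $u\in\BMO$, we define
$$
\omega(u)=\limsup_{\SQS\ni g\to\id}\Vert P_gu-u\Vert_*.
$$
We will show that $\omega(u)$ is comparable to $\delta(u)$, and that it suffices to test it on the two flows
$$
p_s(x)=\sgn(x)|x|^{e^s},\qquad q_s(x)=1-p_s(1-x)\qquad(s\in\R).
$$
These are one-parameter subgroups of $\SQS$ with
\begin{equation}\label{flows}
L(p_s)=(e^s-1)\log|x|,\qquad L(q_s)=(e^s-1)\log|1-x|.
\end{equation}
In particular, they tend to $\id$ as $s\to0$.

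Let $d_H$ be the hyperbolic distance of $\mathbb C\setminus\{0,1\}$, of curvature $-1$, and let $\kappa$ be its density. Then $\kappa(1-z)=\kappa(z)$, and $\kappa(z)$ is comparable to $1/|z\log|z||$ near $0$ and $\infty$ (see \cite[Chapter 1]{Ah1}). On each of the three real intervals, $d_H(x,y)=|\int_x^y\kappa|$. Indeed, any path can be folded into $\overline{\mathbb U}\setminus\{0,1\}$ without changing its length, and this set is an ideal triangle with the three intervals as its sides.

\begin{lemma}\label{A}
Let $\phi\in\A$. Then $\phi\circ f\in\A$ for every $f\in\SQS$, and $\Vert\phi\circ g-\phi\Vert_\infty\to0$ as $g\to\id$ in $\SQS$.
\end{lemma}

\begin{proof}
The map $f$ preserves each of the three intervals and extends to a quasiconformal self-map of $\mathbb C\setminus\{0,1\}$. A lift of the extension to the disk is uniformly continuous for the hyperbolic metric by Mori's theorem (see \cite[Chapter III]{Ah2}). So $f$ is uniformly continuous for $d_H$, which gives the first claim.

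If $g\to\id$ in $\SQS$, then $g\to\id$ in the universal Teichm\"uller space. Hence $g$ has quasiconformal extensions $G$ to $\mathbb C$ whose maximal dilatations $K(G)$ tend to $1$. Teichm\"uller's distortion theorem states that $d_H(G(z),z)\le\log K(G)$ when $G$ fixes $0$, $1$, $\infty$ (see \cite[Chapter III]{Ah2}). The second claim follows.
\end{proof}

\begin{lemma}\label{average}
For $\phi\in L^\infty(\R)$ and all sufficiently small $\varepsilon>0$, the function
$$
\phi_\varepsilon(x)=\frac1{\varepsilon^2}\int_0^\varepsilon\!\!\int_0^\varepsilon\phi(p_s\circ q_t(x))\,ds\,dt
$$
belongs to $\A$, and $\Vert\phi_\varepsilon\Vert_\infty\le\Vert\phi\Vert_\infty$.
\end{lemma}

\begin{proof}
The bound is clear. It suffices to show that $\phi_\varepsilon$ is locally Lipschitz on $\R\setminus\{0,1\}$ and that $|\phi_\varepsilon'|/\kappa$ is bounded.

On each component of $\R\setminus\{0,\pm1\}$, the coordinate $\log|\log|y||$ turns $p_s$ into the translation by $s$. Thus $\chi=\varepsilon^{-1}\int_0^\varepsilon\phi\circ p_s\,ds$ is locally Lipschitz there, and
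\begin{equation}\label{chi}
|\chi'(y)|\le\frac{M}{|y\log|y||},\qquad M=\frac{2\Vert\phi\Vert_\infty}\varepsilon.
\end{equation}
For the same reason, $\phi_\varepsilon=\varepsilon^{-1}\int_0^\varepsilon\chi\circ q_t\,dt$ is locally Lipschitz on $\R\setminus\{0,1,2\}$, with
$$
|\phi_\varepsilon'(x)|\le\frac M{|(1-x)\log|1-x||}.
$$
This is at most a constant multiple of $\kappa(x)$ outside $W=[-\frac12,\frac12]\cup[\frac32,\frac52]$.

On $W$, the maps $q_t$ fix $0$ and converge to the identity in $C^1$ as $t\to0$. So, if $\varepsilon$ is small, then for $0\le t\le\varepsilon$ and $x\in W\setminus\{0\}$ both $q_t'(x)$ and $q_t(x)/x$ lie in $[\frac12,2]$, and $q_t(x)$ is at distance at least $\frac14$ from $\pm1$. By \eqref{chi}, $|(\chi\circ q_t)'|/\kappa$ is bounded on $W\setminus\{0\}$ uniformly in $t$. Averaging in $t$ gives the required estimate on $W\setminus\{0\}$.
\end{proof}

\begin{theorem}\label{Sarason}
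For every $u\in\BMO$,
\begin{equation}\label{comparison}
\delta(u)\le\limsup_{s,t\to0}\Vert u\circ p_s\circ q_t-u\Vert_*\le\omega(u)\le(1+C_0)\delta(u).
\end{equation}
The subspace $\V$ is closed. Every $u\in\V$ can be written as $\phi+T\psi$ with $\phi,\psi\in\A$ and $\Vert\phi\Vert_\infty+\Vert\psi\Vert_\infty\le2C_1\Vert u\Vert_*$.
\end{theorem}

\begin{proof}
For $u=\phi+T\psi$ with $\phi,\psi\in L^\infty(\R)$, we have
\begin{equation}\label{commute}
P_gu=\phi\circ g+T(\psi\circ g)+(T_g-T)(\psi\circ g).
\end{equation}
By Lemma \ref{Lip}, the last term tends to $0$ in $\BMO$ as $g\to\id$. Together with Lemma \ref{A}, this shows that $\omega$ vanishes on $\V$. Since $\omega$ is subadditive and $\omega(u)\le(1+C_0)\Vert u\Vert_*$, the last inequality of \eqref{comparison} follows. The middle one holds because $p_s\circ q_t\to\id$.

For the first inequality, let $m$ be larger than the upper limit in \eqref{comparison}, and decompose $u$ as in \eqref{FS}. By \eqref{commute}, if $\varepsilon$ is small, then
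$$
\Vert u-\phi\circ g-T(\psi\circ g)\Vert_*\le m
\qquad(g=p_s\circ q_t,\ 0\le s,t\le\varepsilon).
$$
The norm $\Vert v\Vert_*$ is the supremum of $|\int va|$ over the functions $a=|I|^{-1}(b-b_I)1_I$ with $\Vert b\Vert_\infty\le1$. For such $a$, we have $Ta\in L^1(\R)$, and $\int(T\xi)a=-\int\xi\,Ta$ for all $\xi\in L^\infty(\R)$. Hence
$$
\Big|\int ua-\int(\phi\circ g)a+\int(\psi\circ g)\,Ta\Big|\le m.
$$
We average over $(s,t)$, apply Fubini's theorem, and take the supremum over $a$. The result is
\begin{equation}\label{approx}
\Vert u-\phi_\varepsilon-T\psi_\varepsilon\Vert_*\le m,\qquad
\Vert\phi_\varepsilon\Vert_\infty+\Vert\psi_\varepsilon\Vert_\infty\le C_1\Vert u\Vert_*.
\end{equation}
By Lemma \ref{average}, $\delta(u)\le m$. This proves \eqref{comparison}.

Finally, suppose that $\delta(u)=0$ and $u\ne0$. Then $\omega(u)=0$, so we may take $m=\Vert u\Vert_*/2$ in \eqref{approx}. The remainder again has distance $0$ from $\V$, and we can repeat the procedure. Since $\A$ is closed under uniform convergence, summing the two resulting series gives $u=\phi+T\psi$ with $\phi,\psi\in\A$ and the stated bound. In particular, $\V$ is closed.
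\end{proof}

\begin{corollary}\label{regularity}
If $\gamma\in\CA(K)$ has Bers coordinates $(f_+,f_-)$, then
$$
\delta(L(\gamma))\asymp\delta(L(f_+))+\delta(L(f_-)).
$$
\end{corollary}

\begin{proof}
By \eqref{chain}, $\omega(L(\gamma))=\limsup_{g\to\id}\Vert L(\gamma\circ g)-L(\gamma)\Vert_*$, and likewise for $f_\pm$. For $g$ near $\id$, the embedding $\gamma\circ g$ lies in $\CA(K')$ and has Bers coordinates $(f_+\circ g,f_-\circ g)$. Now apply Theorems \ref{biLip} and \ref{Sarason}.
\end{proof}

The space $\V$ is invariant under $T$ and under complex conjugation. Here are some simple tests for membership.

\begin{proposition}\label{tests}
$(1)$ A function that is continuous on each of the three intervals and has finite limits at their ends belongs to $\V$. So do $\log|x|$ and $\log|1-x|$.
$(2)$ If $u\in\BMO$ has one-sided limits at $x_0\in\R\setminus\{0,1\}$ that differ by $j$, then $\delta(u)\ge|j|/2$.
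$(3)$ No non-constant continuous periodic function belongs to $\V$.
\end{proposition}

\begin{proof}
(1) Such a function lies in $\A$. Moreover, $\log|x-a|=\frac\pi2T(\sgn(\cdot-a))$ modulo constants.

(2) If $\psi\in\A$, then near $x_0$ the function $T\psi$ is the sum of a smooth function and the Hilbert transform of a continuous function with compact support. The latter is a limit in $\BMO$ of smooth functions. Hence the mean oscillation of any element of $\V$ on $[x_0-t,x_0+t]$ tends to $0$ as $t\to0$. That of $u$ tends to $|j|/2$.

(3) Let $\ell>0$ be a period of $u$, and take $c>0$ that is not a period. For large $n$, define $s_n\to0$ by $p_{s_n}(n\ell)=n\ell+c$. Then $p_{s_n}(n\ell+x)-n\ell\to x+c$ uniformly on $[0,\ell]$. Testing on $[n\ell,(n+1)\ell]$, we find $\omega(u)\ge\ell^{-1}\int_0^\ell|u(x+c)-u(x)|\,dx>0$.
\end{proof}

\section{The characteristic topological subgroup}

The passage from $\gamma$ to its Riemann mapping involves the inverse of $\Pi(\gamma)$. We therefore have to control $\delta$ under $P_f^{-1}$ as well as under $P_f$. The key point is that the subspace $P_f\V$ depends continuously on $f$, although the operator $P_f$ does not.

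\begin{lemma}\label{gap}
If $f,f_1\in\SQS(K)$ and $u\in P_f\V$, then
$$
\dist(u,P_{f_1}\V)\lesssim\Vert L(f_1)-L(f)\Vert_*\Vert u\Vert_*.
$$
\end{lemma}

\begin{proof}
By Lemma \ref{A}, $P_f\A=\A$. Hence $P_f\V=\A+T_f\A$, and similarly for $f_1$. By Theorem \ref{Sarason} applied to $P_f^{-1}u$, we can write $u=\phi+T_f\psi$ with $\phi,\psi\in\A$ and $\Vert\psi\Vert_\infty\lesssim\Vert u\Vert_*$. Then $\phi+T_{f_1}\psi\in P_{f_1}\V$, and Lemma \ref{Lip} bounds its distance from $u$.
\end{proof}

\begin{theorem}\label{char}
An element $f\in\SQS$ belongs to ${\rm char}(T_b)$ if and only if $L(f)\in\V$. In this case, $P_f\V=\V$.
\end{theorem}

\begin{proof}
By \eqref{chain},
$$
L(f\circ g\circ f^{-1})=P_f^{-1}\big(P_gL(f)-L(f)+L(g)\big).
$$
Thus $f\in{\rm char}(T_b)$ if and only if $\omega(L(f))=0$, and the first claim follows from Theorem \ref{Sarason}. For such $f$ and $u\in\V$, we have $P_gP_fu=P_fP_{f\circ g\circ f^{-1}}u\to P_fu$ as $g\to\id$. Hence $P_f\V\subset\V$.

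We obtain equality by the method of continuity. Let $f\in\SQS(K)$, and define $f_t$ by $L(f_t)=tL(f)$ for $0\le t\le1$. By Jensen's inequality, $f_t\in\SQS(K)$. Since $L(f_t)\in\V$, each $\V_t=P_{f_t}\V$ is a closed subspace of $\V$, and $\V_0=\V$. By Lemma \ref{gap}, there is $\varepsilon>0$ such that $\dist(u,\V_s)\le\Vert u\Vert_*/2$ whenever $u\in\V_t$ and $|s-t|\le\varepsilon$. If $\V_t=\V$, then Riesz's lemma forces $\V_s=\V$ for these $s$. After finitely many steps we reach $\V_1=\V$.
\end{proof}

By \eqref{chain}, this also confirms that ${\rm char}(T_b)$ is closed under composition and inversion. The map equal to $x$ for $x\ge0$ and to $2x$ for $x<0$ belongs to it by Proposition \ref{tests}. It does not belong to $T_v$, since the logarithm of its derivative has a jump. This completes the proof of Theorem \ref{intro3}.

We next make the invariance of $\V$ quantitative.

\begin{lemma}\label{quantitative}
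For $f\in\SQS(K)$ and $u\in\BMO$,
$$
\delta(P_f^{-1}u)\lesssim\delta(u)+\delta(L(f))\Vert u\Vert_*.
$$
\end{lemma}

\begin{proof}
Let $r$ be as in Lemma \ref{ball}. If $\delta(L(f))\ge r/2$, the claim follows from $\Vert P_f^{-1}\Vert\lesssim1$. Otherwise choose $v\in\V$ with $\Vert v-L(f)\Vert_*\le2\delta(L(f))<r$. Replacing $v$ by its real part, we may assume that it is real. Then $v=L(f_1)$ for some $f_1\in\SQS(K')$, and $P_{f_1}\V=\V$ by Theorem \ref{char}.

Choose $u_0\in\V$ with $\Vert u-u_0\Vert_*\le2\delta(u)$, so that $\Vert u_0\Vert_*\le3\Vert u\Vert_*$. Since $u_0\in P_{f_1}\V$, Lemma \ref{gap} yields
$$
\delta(P_f^{-1}u)\lesssim\dist(u,P_f\V)\le2\delta(u)+\dist(u_0,P_f\V)\lesssim\delta(u)+\delta(L(f))\Vert u\Vert_*,
$$
as required.
\end{proof}

\section{Oscillation of the correspondence to Riemann mappings}

For $w=L(\gamma)\in\Omega$, we write $f_w=\Pi(\gamma)$, so that $L(f_w)=\lambda(w)$. Let $b=\hPhi(w)$. Since $\Phi(\gamma)=\gamma\circ f_w^{-1}$, formula \eqref{chain} gives
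\begin{equation}\label{forward}
\hPhi(w)=P_{f_w}^{-1}(w-\lambda(w)).
\end{equation}
Here $w$ is purely imaginary and $\lambda(w)$ is real. Hence ${\rm Re}\,b=L(f_w^{-1})$ and $i\,{\rm Im}\,b=P_{f_w}^{-1}w$. With $\tau_b=L^{-1}({\rm Re}\,b)=f_w^{-1}$, this reads
\begin{equation}\label{backward}
\hPhi^{-1}(b)=P_{\tau_b}^{-1}(i\,{\rm Im}\,b).
\end{equation}
Both formulas have the form treated in the next lemma.

\begin{lemma}\label{osc}
Let $x\mapsto f_x$ be a homeomorphism of a metric space $D$ onto an open subset of $\SQS$, and let $Y:D\to\BMO$ be continuous. Then $F(x)=P_{f_x}^{-1}Y(x)$ satisfies $\osc(F,x)=\omega(F(x))$ for every $x\in D$.
\end{lemma}

\begin{proof}
For $y\in D$, put $g_y=f_x\circ f_y^{-1}$. Then
\begin{equation}\label{expansion}
F(y)=P_{g_y}F(x)+P_{g_y}P_{f_x}^{-1}(Y(y)-Y(x)).
\end{equation}
Since $L(g_y^{-1})=P_{f_x}^{-1}(L(f_y)-L(f_x))$, the map $y\mapsto g_y^{-1}$ is a homeomorphism of $D$ onto a neighborhood of $\id$. Consequently, every $g$ near $\id$ equals some $g_y$, and $g_y\to\id$ if and only if $y\to x$. The last term of \eqref{expansion} tends to $0$ as $y\to x$ by \eqref{C0}. The claim follows.
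\end{proof}

\begin{theorem}\label{main}
Let $w\in\Omega\cap L(\CA(K))$ and $b=\hPhi(w)$. Then
$$
\osc(\hPhi,w)=\omega(b),\qquad\osc(\hPhi^{-1},b)=\omega(w).
$$
These two numbers, as well as $\osc(\rho,w)$, $\delta(b)$ and $\delta(\lambda(w))$, are comparable to $\delta(w)$ with constants depending only on $K$.
\end{theorem}

\begin{proof}
By Theorem \ref{known}\,(2), $w\mapsto f_w$ is a homeomorphism of $\Omega$ onto an open subset of $\SQS$. The same is true of $b\mapsto\tau_b$ on $L(\RMo)$, because this set is open in $B^+$ and ${\rm Re}:B^+\to\BMOR$ is an isomorphism of real Banach spaces. Lemma \ref{osc}, applied to \eqref{forward} and \eqref{backward}, gives the two identities.

By Proposition \ref{standard}, $f_w$ and $\tau_b$ lie in $\SQS(K')$, and $w$, $\lambda(w)$, $b$ have norms $\lesssim1$. Corollary \ref{regularity} gives
$$
\delta(\lambda(w))\lesssim\delta(w).
$$
We have $b={\rm Re}\,b+iT({\rm Re}\,b)$ and ${\rm Re}\,b=-P_{f_w}^{-1}\lambda(w)$. As $T\V=\V$, Lemma \ref{quantitative} gives
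$$
\delta(b)\lesssim\delta({\rm Re}\,b)\lesssim\delta(\lambda(w)).
$$
The same lemma, applied to \eqref{backward}, gives
$$
\delta(w)\lesssim\delta({\rm Im}\,b)+\delta({\rm Re}\,b)\le2\delta(b).
$$
Thus $\delta(w)\asymp\delta(\lambda(w))\asymp\delta(b)$. By Theorem \ref{Sarason}, these are also comparable to $\omega(w)$ and $\omega(b)$.

Finally, the first Bers coordinate of every element of $\RMo$ is $\id$. So Theorem \ref{biLip} shows that
\begin{equation}\label{rho}
\Vert\rho(w_1)-\rho(w_2)\Vert_*\asymp\Vert\hPhi(w_1)-\hPhi(w_2)\Vert_*
\end{equation}
for $w_1,w_2\in\Omega\cap L(\CA(K'))$. By Lemma \ref{ball}, this applies in a neighborhood of $w$. Hence $\osc(\rho,w)\asymp\osc(\hPhi,w)$.
\end{proof}

\begin{corollary}\label{points}
For $w\in\Omega$, the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $w\in\V$;
\item[(b)] $\hPhi$ is continuous at $w$;
\item[(c)] $\rho$ is continuous at $w$;
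\item[(d)] $\hPhi^{-1}$ is continuous at $\hPhi(w)$;
\item[(e)] $\hPhi(w)\in\V$;
\item[(f)] $f_w\in{\rm char}(T_b)$.
\end{enumerate}
The set $\Omega\cap\V$ is closed and nowhere dense in $\Omega$, and $\hPhi$ maps it homeomorphically onto $L(\RMo)\cap\V$.
\end{corollary}

\begin{proof}
The equivalences follow from Theorems \ref{main} and \ref{char}, and they imply the last assertion. By Theorem \ref{Sarason} and Proposition \ref{tests}\,(2), $\V\cap i\BMOR$ is a proper closed subspace of $i\BMOR$. It is therefore nowhere dense.
\end{proof}

This proves Theorem \ref{intro1}. The examples following it come from Proposition \ref{tests}. For a polygonal line with finitely many vertices, $w$ is a step function that jumps exactly at the parameters of the vertices. For the spiral $\gamma(x)=x|x|^{i\alpha}$ with $\alpha\in\R$, we have $w=i\alpha\log|x|$. For any normalized similar copy of the sine curve, $w$ is continuous, periodic and non-constant.

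\begin{remark}
The reparametrization map $J(u,w)=u+P_fw$, where $u=L(f)\in L(\SQS)$ and $w\in\Omega$, is not continuous by \cite[Theorem 8.5]{WM}. It is continuous at $(u,w)$ exactly when $w\in\V$. Indeed, write $u_1=L(g\circ f)$, so that $L(g)=P_f^{-1}(u_1-u)$. Then $J(u_1,w_1)-J(u,w)=P_f(P_gw-w)+o(1)$ as $(u_1,w_1)\to(u,w)$, and Theorem \ref{Sarason} applies.
\end{remark}

\section{Failure of measurability and of uniform continuity}

Let $\theta_s$ be one of the flows $p_s$ and $q_s$. For $w\in\Omega$ and small $|s|$, Theorem \ref{known}\,(2) allows us to define $w_s\in\Omega$ by $f_{w_s}=\theta_{-s}\circ f_w$, that is, by
\begin{equation}\label{arc}
\lambda(w_s)=\lambda(w)+P_{f_w}L(\theta_{-s}).
\end{equation}
By \eqref{flows}, the right side runs along a line segment. So $w_s$ is a real-analytic arc through $w$. Formula \eqref{expansion} becomes
\begin{equation}\label{along}
\hPhi(w_s)=P_{\theta_s}\hPhi(w)+e_s,\qquad
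e_s=P_{\theta_s}P_{f_w}^{-1}\big(w_s-w-\lambda(w_s)+\lambda(w)\big),
\end{equation}
where $\Vert e_s\Vert_*=O(|s|)$.

\begin{theorem}\label{Borel}
Let $w\in\Omega\cap L(\CA(K))$ with $w\notin\V$, and let $F$ be $\hPhi$ or $\rho$. For one of the two flows and some $s_0>0$, every non-degenerate subinterval of $[-s_0,s_0]$ contains a Cantor set $X$ such that
$$
\Vert F(w_s)-F(w_t)\Vert_*\gtrsim\delta(w)\qquad(s,t\in X,\ s\ne t).
$$
The map $s\mapsto F(w_s)$ is not Borel measurable on any such subinterval. Consequently, $F$ is not Borel measurable on any non-empty open subset of $\Omega$.
\end{theorem}

\begin{proof}
By \eqref{rho}, it is enough to prove the inequality for $F=\hPhi$. Let $b=\hPhi(w)$, so that $\delta(b)\asymp\delta(w)>0$. We have
$$
b\circ p_s\circ q_t-b=P_{q_t}(P_{p_s}b-b)+(P_{q_t}b-b).
$$
By \eqref{comparison} and \eqref{C0}, one of the two flows therefore satisfies
$$
m:=\limsup_{s\to0}\Vert P_{\theta_s}b-b\Vert_*\ge\frac{\delta(b)}{2C_0}.
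$$
Choose $s_0$ so small that, for $|s|\le2s_0$, the point $w_s$ is defined, $\Vert P_{\theta_s}\Vert\le C_0$, $\Vert e_s\Vert_*\le m/(16C_0^2)$, and the derivatives $\theta_s'$ are bounded in $L^2_{\rm loc}$. By the group law,
\begin{equation}\label{group}
\Vert P_{\theta_{s-t}}b-b\Vert_*\le C_0\Vert P_{\theta_s}b-P_{\theta_t}b\Vert_*\qquad(|s|,|t|\le2s_0).
\end{equation}

We claim that
$$
Z=\{s\in[-2s_0,2s_0]\mid\Vert P_{\theta_s}b-b\Vert_*\le m/(4C_0)\}
$$
is closed and nowhere dense. For each bounded interval $I$, there are a bounded interval $I_1$ and a constant $C$ such that
$$
\int_I|v\circ\theta_s|=\int_{\theta_s(I)}|v|\,\theta_{-s}'\le C\Vert v\Vert_{L^2(I_1)}\qquad(|s|\le2s_0).
$$
Approximating $b$ in $L^2(I_1)$ by continuous functions, we see that $s\mapsto b\circ\theta_s$ is continuous into $L^1(I)$. Thus $\Vert P_{\theta_s}b-b\Vert_*$ is a supremum of continuous functions of $s$, and $Z$ is closed. If $Z$ contained an interval, every small number would be a difference of two elements of $Z$. Then \eqref{group} would give $m\le m/2$, which is impossible. This proves the claim.

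It follows that $\{(s,t)\mid s-t\in Z\}$ is closed and nowhere dense in $\R^2$. Mycielski's theorem \cite{My} states that, given a meager subset of $\R^2$, every non-degenerate interval contains a Cantor set $X$ no pair of whose distinct points lies in that subset. For distinct $s,t\in X$, formulas \eqref{along} and \eqref{group} give
$$
\Vert\hPhi(w_s)-\hPhi(w_t)\Vert_*\ge\frac m{4C_0^2}-\frac{2m}{16C_0^2}\ge\frac{\delta(b)}{16C_0^3}.
$$
This is the required inequality.

The map $s\mapsto F(w_s)$ is thus injective on $X$, and the image of every subset of $X$ is closed in $\BMO$. If the map were Borel measurable, every subset of $X$ would be a Borel set, which is false. The last assertion follows because $\Omega\setminus\V$ is dense in $\Omega$.
\end{proof}

\begin{theorem}\label{nonuniform}
Neither $\hPhi$ nor $\rho$ is uniformly continuous on a non-empty relatively open subset of $\Omega\cap\V$.
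\end{theorem}

\begin{proof}
By \eqref{rho}, it suffices to consider $\hPhi$. Suppose that it is uniformly continuous on such a set $U_0$, and take $\theta_s=p_s$. The real-analytic map $\lambda^{-1}$ is locally Lipschitz, and the norms of $P_{f_w}$ and $P_{f_w}^{-1}$ are locally bounded. By \eqref{arc}, there is a small ball $U\subset U_0$ such that, for small $|s|$, both $\Vert w_s-w\Vert_*$ and $\Vert e_s\Vert_*$ are $O(|s|)$ uniformly in $w\in U$.

Since $p_{-s}$ and $f_w$ lie in the group ${\rm char}(T_b)$, Corollary \ref{points} gives $w_s\in\V$. After halving the radius of $U$, we thus have $w_s\in U_0$ for all $w\in U$ and all small $|s|$. By \eqref{along} and uniform continuity, $P_{p_s}b\to b$ as $s\to0$ uniformly in $b\in\hPhi(U)$.

By Corollary \ref{points}, $\hPhi(U)$ is open in $B^+\cap\V$. By linearity, the convergence is uniform on all bounded subsets of $B^+\cap\V$. Taking $b=u+iTu$ and passing to real parts, we find that $P_{p_s}u\to u$ uniformly over the real $u\in\V$ with $\Vert u\Vert_*\le1$.

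However, for every $s\ne0$ there is a short interval $I$ centered at $1/2$ with $p_s(I)\cap I=\emptyset$. Let $u$ be the tent function of height $1$ supported on $I$. Then $u\in\V$ and $\Vert u\Vert_*\le1$, while $P_{p_s}u-u=-u$ on $I$. Hence $\Vert P_{p_s}u-u\Vert_*\ge1/4$, a contradiction.
\end{proof}

\end{document}
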